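\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Wc}{\mathcal{W}}
\DeclareMathOperator{\clos}{clos}
\DeclareMathOperator{\spec}{sp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Real}{Re}
\renewcommand{\Re}{\Real}
\renewcommand{\epsilon}{\varepsilon}
\providecommand{\abs}[1]{\left\lvert#1\right\rvert}
\providecommand{\norm}[1]{\left\lVert#1\right\rVert}
\providecommand{\set}[1]{\left\{#1\right\}}
\newcommand{\dg}{^{\circ}}
\newcommand{\p}{{+}}
\newcommand{\m}{{-}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{On the Spectrum of the Generalized \\ Feinberg-Zee Random Hopping Matrix}
\author{Claude}
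\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the almost sure spectrum of the tridiagonal operator with ones on the superdiagonal, zeros on the diagonal and random entries $\pm\sigma$ on the subdiagonal, where $0<\sigma<1$. For every $\sigma$ we show that the hole around the origin is exactly the intersection of two ellipses, which answers a question left open by Chandler-Wilde and Davies. For $\sigma\le 1/10$ we determine the entire spectrum. It is a closed annulus, and its outer boundary is the envelope of the spectra of those periodic operators whose signs form a Christoffel (periodic Sturmian) word. The main step is to prove that Christoffel words minimize the growth rate of products of the two complex transfer matrices. We also show that the periods needed in this description are unbounded as $\sigma\to0$.
\end{abstract}

\section{Introduction}

The almost sure spectrum of the self-adjoint Anderson model is the union of the spectra of the corresponding operators with constant coefficients. The non-self-adjoint models introduced by Hatano and Nelson \cite{HaNe} and by Feinberg and Zee \cite{FeZee} follow no such rule, and explicit descriptions of their spectra are rare. The bidiagonal case was solved in \cite{TCE}. For tridiagonal random operators Hagger \cite{Ha} proved that the convex hull of the spectrum equals the closed numerical range and is spanned by the spectra of Laurent operators. This determines the spectrum if the union of these spectra is convex. The standard example in which it is not convex is the generalized Feinberg-Zee random hopping matrix
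\[A_\sigma=\begin{pmatrix} \ddots & \ddots & & & \\ \ddots & 0 & 1 & & \\ & c_0 & 0 & 1 & \\ & & c_1 & 0 & \ddots \\ & & & \ddots & \ddots \end{pmatrix},\]
where the $c_j$ are i.i.d.\ and take both values $\pm\sigma$ with positive probability. We denote its almost sure spectrum by $\Sigma_\sigma$. The case $\sigma=1$ is studied in \cite{HoOrZee,ChaChoLi,ChaHa}. In this paper we always assume $0<\sigma<1$.

The two Laurent operators with $c_j\equiv\pm\sigma$ have ellipses as their spectra. Let
\[H_\sigma:=\set{x+iy:\frac{x^2}{(1+\sigma)^2}+\frac{y^2}{(1-\sigma)^2}<1\ \text{ and }\ \frac{x^2}{(1-\sigma)^2}+\frac{y^2}{(1+\sigma)^2}<1}\]
be the region inside both of them. Chandler-Wilde and Davies \cite{ChaDa} showed that $\Sigma_\sigma$ contains the closed unit disk with $H_\sigma$ removed, and that it has a hole around the origin. They left open whether this hole is all of $H_\sigma$. From the outside they enclosed $\Sigma_\sigma$ in a square. Hagger \cite{Ha} improved this bound by computing the numerical ranges of $A_\sigma$ and $A_\sigma^2$. To our knowledge $\Sigma_\sigma$ has not been determined for any $\sigma\in(0,1)$.

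We first show that the hole is exactly $H_\sigma$ for every $\sigma$ (Theorem \ref{hole}). The proof is short and applies to arbitrary random phases. Our main result (Theorem \ref{main}) is the formula
\begin{equation}\label{formula}
\Sigma_\sigma=\clos\Bigl(\bigcup_{w\in\Wc}F_w\Bigr)\setminus H_\sigma\qquad\text{for }0<\sigma\le\tfrac1{10}.
\end{equation}
Here $\Wc=\set{\p,\ \m,\ \p\m,\ \p\p\m,\ \p\m\m,\ \p\p\p\m,\ \p\p\m\p\m,\ \ldots}$ is the set of Christoffel words, one for each rational number in $[0,1]$. The set $F_w$ is the region enclosed by the spectrum of the periodic operator with sign pattern $w$, and it is given by one explicit polynomial inequality. Christoffel words thus play the role for the spectrum that constant sequences play for the numerical range. In contrast to the numerical range, no finite list of words works for all small $\sigma$ (Proposition \ref{long}).

Formula \eqref{formula} comes from an optimization result for products of two matrices (Theorem \ref{shortest}). Sturmian words are known to be optimal in several problems about real matrices and hyperbolic surfaces, e.g.\ \cite{BoMa,McRi}, and our descent through pairs of words resembles the one used for $\mathrm{SL}(2,\R)$ in \cite{ABY}. Those arguments use the order of the real line, which is not available for a complex spectral parameter. Our substitute is the fact that the commutator of the two transfer matrices has trace $-2$, the setting of Bowditch's Markoff maps \cite{Bo}. This fact ties together the complex arguments of the quantities that decide whether a word can be improved. The bookkeeping is similar to the analysis of domain walls in \cite{FiSz}.

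For $1/10<\sigma<1$ we obtain the hole and the inclusion ``$\supseteq$'' in \eqref{formula}, but we do not determine the outer boundary.

\subsection{Notation}

For a bounded sequence $c=(c_j)_{j\in\Z}$ we define $A^c$ on $\ell^2(\Z)$ by $(A^cx)_j=c_jx_{j-1}+x_{j+1}$. For a non-empty compact set $U\subset\C$ we put
\[\Sigma(U):=\bigcup_{c\in U^{\Z}}\spec(A^c).\]
The spectral radius of a matrix is denoted by $\varrho$. Arguments of complex numbers are measured in degrees and taken in $(-180\dg,180\dg]$.

A \emph{word} is a non-empty finite string $w=w_1\ldots w_n$ of letters $\p$ and $\m$, and $\abs{w}:=n$ is its length. For $\lambda\in\C$ we define
\[T_\pm:=\begin{pmatrix}\lambda&\mp\sigma\\1&0\end{pmatrix},\qquad T_w:=T_{w_1}\cdots T_{w_n},\qquad \Delta_w:=\tr T_w,\qquad d_w:=\det T_w=\pm\sigma^{n}.\]
The trace $\Delta_w$ is a monic polynomial of degree $n$ in $\lambda$. We further set
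\[e(w)=e(w,\lambda):=\log\varrho(T_w),\qquad F_w:=\set{\lambda\in\C:e(w,\lambda)\le0}.\]
Note that $e(w)$ is invariant under cyclic shifts of $w$ and that $e(w^k)=k\,e(w)$.

The set of \emph{Christoffel pairs} is the smallest set that contains $(\p,\m)$ and, with $(u,v)$, also contains $(u,uv)$ and $(uv,v)$. The words occurring in these pairs form the set $\Wc$ of \emph{Christoffel words}. For each reduced fraction $p/q\in[0,1]$ there is exactly one of them with $q$ letters and $p$ minus signs. Its $j$-th letter is $\m$ if and only if $\lfloor jp/q\rfloor>\lfloor (j-1)p/q\rfloor$ (see \cite{BLRS}). By the Cayley-Hamilton theorem, their traces are generated from $\Delta_\pm=\lambda$ and $\Delta_{\p\m}=\lambda^2$ by
\[\Delta_{uuv}=\Delta_u\Delta_{uv}-d_u\Delta_v,\qquad \Delta_{uvv}=\Delta_v\Delta_{uv}-d_v\Delta_u.\]

\subsection{Bounded Solutions and Periodic Operators}

We need one result from the theory of limit operators.

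\begin{thm}\label{limop}
(\cite{Davies,ChaLi}; cf.\ \cite[Equation (2)]{ChaChoLi})\\
Let $U\subset\C$ be non-empty and compact. If the $c_j$ are i.i.d.\ with support $U$, then $\spec(A^c)=\Sigma(U)$ almost surely. Moreover, $\lambda\in\Sigma(U)$ if and only if, for some $c\in U^\Z$, the equation
\begin{equation}\label{rec}
x_{j+1}=\lambda x_j-c_jx_{j-1}\qquad(j\in\Z)
\end{equation}
has a bounded non-zero solution.
\end{thm}

In particular, $\Sigma_\sigma=\Sigma(\set{\pm\sigma})$, and this set is closed. The matrix $T_w$ propagates the vector $(x_j,x_{j-1})^T$ across a stretch on which the signs of $c$, read from right to left, spell $w$.

For all $z,d\in\C$ we have the elementary implication
\begin{equation}\label{ellipse}
\Delta=z+d\bar z\quad\Longrightarrow\quad \Delta-d\bar\Delta=(1-\abs{d}^2)z.
\end{equation}
If $\abs{d}<1$, the ellipse $\set{z+d/z:\abs{z}=1}$ is therefore given by $\lvert\Delta-d\bar\Delta\rvert=1-\abs{d}^2$. The polynomial $z^2-\Delta z+d$ has a root on the unit circle exactly for $\Delta$ on this ellipse. Comparing with $\Delta=0$ and $\Delta\to\infty$, we see that both roots lie in the open unit disk if $\Delta$ is inside the ellipse, and that one root has modulus greater than $1$ if $\Delta$ is outside. Thus
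\[F_w=\set{\lambda\in\C:\bigl\lvert\Delta_w(\lambda)-d_w\overline{\Delta_w(\lambda)}\bigr\rvert\le1-d_w^2},\]
and the boundary of $F_w$ is the spectrum of the periodic operator with monodromy matrix $T_w$. Also, $\lambda\in H_\sigma$ if and only if $e(\p)<0$ and $e(\m)<0$.

The following lower bound is obtained by joining two periodic half-lines, a standard device (cf.\ \cite{Davies,ChaDa}).

\begin{prop}\label{lower}
For every $\sigma\in(0,1)$ we have $\clos\bigl(\bigcup_wF_w\bigr)\setminus H_\sigma\subseteq\Sigma_\sigma$, where the union is over all words.
\end{prop}

\begin{proof}
Let $\lambda\in F_w\setminus H_\sigma$. Since $\varrho(T_w)\le1$ and $\abs{d_w}<1$, the powers of $T_w$ are bounded. One of the matrices $T_\pm$ has an eigenvalue $z$ with $\abs{z}\ge1$. Let $c_j$ be the corresponding constant for $j\le0$, and let $c$ be periodic with monodromy matrix $T_w$ for $j>0$. The solution of \eqref{rec} with $x_j=z^j$ for $j\le1$ is bounded, so $\lambda\in\Sigma_\sigma$. The assertion follows because $\Sigma_\sigma$ is closed and contains $\partial H_\sigma$.
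\end{proof}

\section{The Hole}

Let $U$ be a non-empty compact subset of the circle $\abs{c}=\sigma$. By \eqref{ellipse}, the set
\[H(U):=\set{\lambda\in\C:\lvert\lambda-c\bar\lambda\rvert<1-\sigma^2\text{ for all }c\in U}\]
is the region inside the spectra of all Laurent operators with subdiagonal entry in $U$. It is open and convex, and $H(\set{\pm\sigma})=H_\sigma$. We will write a shift of $A^c-\lambda I$ as a sum of two normal operators and separate the relevant spectra by a circle. This way of treating such sums goes back to Wielandt \cite{Wi}.

\begin{thm}\label{hole}
Let $\sigma\in(0,1)$ and let $U$ be a non-empty compact subset of $\set{c\in\C:\abs{c}=\sigma}$. Then $H(U)$ is the connected component of $\C\setminus\Sigma(U)$ that contains the origin. In particular, $\Sigma_\sigma\cap H_\sigma=\emptyset$.
\end{thm}

\begin{proof}
Every boundary point of $H(U)$ lies in the spectrum of a Laurent operator and hence in $\Sigma(U)$. So let $\lambda\in H(U)$. We put $k:=1-\sigma^2$ and consider
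\[q(\zeta):=\lvert\lambda-\zeta\bar\lambda\rvert^2-2k(1-\abs{\zeta}^2)+k^2\qquad(\zeta\in\C).\]
For $\zeta\in U$ we have $q(\zeta)=\lvert\lambda-\zeta\bar\lambda\rvert^2-k^2<0$. If $\zeta=\lambda z-z^2$ with $\abs{z}=1$, then $\lambda=z+\zeta\bar z$, and \eqref{ellipse} gives
\[q(\zeta)=(1-\abs{\zeta}^2-k)^2\ge0.\]
On the other hand, $q(\zeta)=(\abs{\lambda}^2+2k)\abs{\zeta-\zeta_0}^2+\mathrm{const}$ for some $\zeta_0\in\C$. We conclude that
\begin{equation}\label{separate}
\max_{\zeta\in U}\abs{\zeta-\zeta_0}<\min_{\abs{z}=1}\abs{z^2-\lambda z+\zeta_0}.
\end{equation}
Let $c\in U^\Z$, let $C$ be the operator of multiplication by $c$ and let $(Sx)_j:=x_{j+1}$. Then
\[(A^c-\lambda I)S=(S^2-\lambda S+\zeta_0I)+(C-\zeta_0I).\]
As $S$ is unitary, the first summand is invertible, and the norm of its inverse is the reciprocal of the right-hand side of \eqref{separate}. The norm of the second summand is at most the left-hand side. Hence $A^c-\lambda I$ is invertible by a Neumann series.
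\end{proof}

\section{Products of Transfer Matrices}\label{products}

In this section we assume $\sigma\le1/10$. Our goal is the following theorem, which we prove at the end of the section.

\begin{thm}\label{shortest}
Let $\sigma\le1/10$ and $\lambda\in\C$. Every shortest word $w$ with $e(w,\lambda)<0$ is a cyclic shift of a Christoffel word.
\end{thm}

If $\abs{\lambda}<9/10$, then $\abs{\lambda}<1-\sigma$, so $e(\p)<0$ and the shortest such words are single letters. We therefore assume $\abs{\lambda}\ge9/10$ for the rest of the section.

\subsection{Invariant Disks}

The matrices $T_\pm$ act on lines $\C(p,1)^T$ by the maps $p\mapsto\lambda\mp\sigma/p$. Consider the disks
\[D^+:=\set{p:\abs{p-\lambda}\le0.14},\qquad D^-:=\set{p:\abs{p}\le0.14}.\]
Since $0.1/0.76<0.14$, both maps send $D^+$ into itself, and their inverses $p\mapsto\pm\sigma/(\lambda-p)$ send $D^-$ into itself.

\begin{lem}\label{disks}
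\begin{itemize}
\item[(i)] Each $T_w$ has eigenvectors $(p_w^\pm,1)^T$ with $p_w^\pm\in D^\pm$. The corresponding eigenvalues have modulus at least $0.76^{\abs{w}}$ and at most $0.14^{\abs{w}}$, respectively.
\item[(ii)] There is a probability measure $\nu_w$ on $\set{\abs{\zeta}<9/10}$, independent of $\lambda$, such that $e(w,\lambda)=\abs{w}\int\log\abs{\lambda-\zeta}\,d\nu_w(\zeta)$. In particular,
\begin{equation}\label{radial}
e(w,t\lambda)\ge e(w,\lambda)+\tfrac12\abs{w}\log t\qquad(t\ge1).
\end{equation}
\item[(iii)] If $\inf_we(w,\lambda)/\abs{w}>0$, where the infimum is over all words, then $\lambda\notin\Sigma_\sigma$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The points $p_w^\pm$ exist by Brouwer's fixed point theorem. The eigenvalue is the product of the $\abs{w}$ points of the corresponding periodic orbit, and these lie in $D^\pm$.

(ii) Jensen's formula gives
\[e(w,\lambda)=\frac1{2\pi}\int_0^{2\pi}\log\bigl\lvert\Delta_w(\lambda)-2\sqrt{d_w}\cos\theta\bigr\rvert\,d\theta.\]
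At a zero $\zeta$ of $\Delta_w-2\sqrt{d_w}\cos\theta$ the two eigenvalues of $T_w$ have the same modulus, so $\abs{\zeta}<9/10$ by (i). Averaging the normalized counting measures of these zeros yields $\nu_w$. Inequality \eqref{radial} follows from $\Re\frac{t\lambda}{t\lambda-\zeta}\ge\frac12$.

(iii) Let $c\in\set{\pm\sigma}^\Z$. By compactness, \eqref{rec} has solutions $x^\pm$ with $x^\pm_{j+1}/x^\pm_j\in D^\pm$ for all $j$. The solution $x^-$ decays as $j\to+\infty$ and is unbounded as $j\to-\infty$. The bases formed by $(p^+,1)^T$ and $(p^-,1)^T$ with $p^\pm\in D^\pm$ have uniformly bounded condition numbers. If $T_w$ is the transfer matrix from $j$ to $j+n$, we therefore have
\[\varrho(T_w)\le\norm{T_w}\le K\abs{x^+_{j+n}/x^+_j}\]
with $K$ independent of $j$ and $n$. By hypothesis, $x^+$ thus grows exponentially as $j\to+\infty$ and decays as $j\to-\infty$. No non-trivial combination of $x^+$ and $x^-$ is bounded, and Theorem \ref{limop} applies.
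\end{proof}

We denote the larger eigenvalue of $T_w$ by $z_w$ and the ratio of the smaller to the larger one by $a_w:=d_w/z_w^2$. Then
\begin{equation}\label{size}
\abs{a_w}=\sigma^{\abs{w}}\exp(-2e(w)).
\end{equation}

\subsection{Words in a Christoffel Pair}

Fix a Christoffel pair $(u,v)$ and abbreviate $a:=a_u$, $b:=a_v$. For $s,\eta\in\C$ we write
\[M(s):=\begin{pmatrix}1&0\\0&s\end{pmatrix},\qquad G:=\begin{pmatrix}1&\eta\\\eta&-1\end{pmatrix},\qquad\xi:=\eta^2,\]
so that $G^2=(1+\xi)I$.

\begin{lem}\label{normal}
There is an $\eta$ with $0<\abs{\xi}<1$ such that, in a suitable basis, $T_u=z_uM(a)$ and $T_v=z_vGM(b)G^{-1}$. It satisfies
\begin{equation}\label{markoff}
\frac{\xi}{(1+\xi)^2}=\frac{4ab}{(1-a)^2(1-b)^2}.
\end{equation}
If $(u,v)=(\p,\m)$, then in addition
\begin{equation}\label{first}
a+b=-\xi(1+ab),\qquad(1-a)(1-b)=(1+ab)(1+\xi),\qquad\xi=\frac{4ab}{(1+ab)^2}.
\end{equation}
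\end{lem}

\begin{proof}
We have $T_-=T_+\diag(1,-1)$, and a direct computation shows $\tr(T_+T_-T_+^{-1}T_-^{-1})=-2$. Replacing $(u,v)$ by $(u,uv)$ or $(uv,v)$ does not change the conjugacy class of the commutator. Hence $\tr(T_uT_vT_u^{-1}T_v^{-1})=-2$. In particular, $T_u$ and $T_v$ have no common eigenvector.

In an eigenbasis of $T_u$, the eigenvectors of $T_v$ are thus $(1,\eta_1)^T$ and $(\eta_2,-1)^T$ with $\eta_1\eta_2\ne0$. Rescaling the basis, we achieve $\eta_1=\eta_2=:\eta$. This is the asserted form. The number $-\xi$ is a cross ratio of the four eigenlines, so
\[\abs{\xi}=\frac{\abs{p_u^+-p_v^+}\abs{p_u^--p_v^-}}{\abs{p_u^+-p_v^-}\abs{p_v^+-p_u^-}}\le\Bigl(\frac{0.28}{0.62}\Bigr)^2<1.\]
In the new basis the trace of the commutator is
\[2-\frac{\xi(1-a)^2(1-b)^2}{ab(1+\xi)^2},\]
which gives \eqref{markoff}. For $(u,v)=(\p,\m)$ we also have $\tr(T_uT_v^{-1})=0$, which is the first equation in \eqref{first}. The second is a rearrangement of the first, and the third then follows from \eqref{markoff}.
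\end{proof}

We call the pair \emph{tame} if $\abs{a},\abs{b}\le0.1$ and one of the following holds:
\[\text{(I)}\quad(u,v)=(\p,\m),\qquad\qquad\text{(II)}\quad\min\set{\abs{a},\abs{b}}\le0.01.\]
By \eqref{size}, every Christoffel pair with $e(u),e(v)\ge0$ is tame. From \eqref{first} and \eqref{markoff}, using $\abs{\xi}<1$, we get
\[\abs{\xi}\le0.041\ \text{ in case (I)},\qquad\abs{\xi}\le0.0052\ \text{ in case (II)}.\]

\begin{lem}\label{eigen}
Let $(u,v)$ be tame. Let $s=(s_1,\ldots,s_{2m})$ satisfy $\abs{s_j}\le\abs{a}$ for odd $j$ and $\abs{s_j}\le\abs{b}$ for even $j$. Then
\[N(s):=M(s_1)GM(s_2)G\cdots M(s_{2m})G\]
has a simple eigenvalue $\Lambda(s)$ of largest modulus, and the following statements hold.
\begin{itemize}
\item[(i)] $\abs{\log\Lambda(s)}\le0.226\,m\abs{\xi}$ in case (I) and $\abs{\log\Lambda(s)}\le0.113\,m\abs{\xi}$ in case (II), where $\log\Lambda$ is the branch with $\log\Lambda(0)=0$.
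\item[(ii)] $\partial_{s_j}\log\Lambda=\xi\gamma_j$ with $\abs{\gamma_j}\le1.27$ and $\abs{\arg\gamma_j}\le14.1\dg$. If $j$ is odd and $\abs{b}\le0.01$, or if $j$ is even and $\abs{a}\le0.01$, then even $\abs{\gamma_j}\le1.03$ and $\abs{\arg\gamma_j}\le1.5\dg$.
\end{itemize}
\end{lem}

\begin{proof}
For row vectors we have
\[(1,\eta g)M(s_j)G=(1+\xi s_jg)\,(1,\eta g'),\qquad g'=1-\frac{(1+\xi)s_jg}{1+\xi s_jg}.\]
If $\abs{g-1}\le0.12$, then $\abs{g'-1}\le1.2\abs{s_j}\le0.12$. By Brouwer's theorem this recursion has a periodic orbit $g_0,g_1,\ldots,g_{2m}=g_0$ with $\abs{g_j-1}\le1.2\abs{s_j}$ for $j=1,\ldots,2m$. Thus $(1,\eta g_0)$ is a left eigenvector of $N(s)$ with eigenvalue
\begin{equation}\label{product}
\Lambda(s)=\prod_{j=1}^{2m}(1+\xi s_jg_{j-1}).
\end{equation}
Since $\abs{\Lambda(s)}\ge0.99^{2m}$ and $\abs{\det N(s)}\le0.105^{2m}$, the other eigenvalue is smaller. Each factor in \eqref{product} differs from $1$ by at most $0.112\abs{\xi}$, and we obtain
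\[\abs{\log\Lambda(s)}\le m\abs{\xi}\,\frac{\abs{a}+\abs{b}+2.4\abs{ab}}{1-0.112\abs{\xi}}.\]
This gives (i).

For (ii) we may assume $j=1$ after a cyclic shift, exchanging the roles of $a$ and $b$ if necessary. Write $N(s)=M(s_1)R$. Since $G$ and $M(s_j)$ are symmetric, $M(s_1)R^T$ is the analogous product for $(s_1,s_{2m},\ldots,s_2)$, and it has the same eigenvalues as $N(s)$. It therefore has a left eigenvector $y^T=(1,\eta\tilde g)$ for $\Lambda(s)$ with $\abs{\tilde g-1}\le1.2\abs{s_2}$. Transposing, we get $RM(s_1)y=\Lambda(s)y$, so $M(s_1)y$ is a right eigenvector of $N(s)$. The formula for the derivative of a simple eigenvalue now yields
\[\partial_{s_1}\log\Lambda=\frac{(1,\eta g_0)\diag(0,1)\,y}{(1,\eta g_0)M(s_1)\,y}=\xi\,\frac{g_0\tilde g}{1+\xi s_1g_0\tilde g}.\]
In general $g_0$ and $\tilde g$ are within $0.12$ of $1$, and $\arcsin0.12<6.9\dg$. If $\abs{s_2},\abs{s_{2m}}\le0.01$, they are within $0.012$ of $1$, and $\arcsin0.012<0.7\dg$. Together with the bounds on $\abs{\xi}$, this gives (ii).
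\end{proof}

Now let $(u,v)$ be tame and let $w=u^{k_1}v^{l_1}\cdots u^{k_m}v^{l_m}$ with all exponents positive. Put $k:=\sum k_i$, $l:=\sum l_i$ and $s:=(a^{k_1},b^{l_1},\ldots,a^{k_m},b^{l_m})$. By Lemma \ref{normal}, $T_w$ is similar to $z_u^kz_v^l(1+\xi)^{-m}N(s)$. Hence
\begin{equation}\label{exact}
e(w)=k\,e(u)+l\,e(v)-m\log\abs{1+\xi}+\log\abs{\Lambda(s)}.
\end{equation}
Lemma \ref{eigen}(i) and $\abs{\log(1+\xi)-\xi}\le\abs{\xi}^2/(2-2\abs{\xi})$ imply
\begin{equation}\label{approx}
\abs{e(w)-k\,e(u)-l\,e(v)+m\Re\xi}\le\epsilon m\abs{\xi},\qquad\epsilon:=\begin{cases}0.25&\text{in case (I)},\\0.12&\text{in case (II)}.\end{cases}
\end{equation}
For $w=uv$ we also record
\begin{equation}\label{child}
a_{uv}=\frac{ab(1+\xi)^2}{\Lambda(a,b)^2},\qquad\text{hence}\qquad\frac{\xi}{a_{uv}}=\frac{4\Lambda(a,b)^2}{(1-a)^2(1-b)^2}.
\end{equation}

\subsection{Shortest Words}

From now on $w$ is a shortest word with $e(w)<0$. We say that a Christoffel pair $(u,v)$ \emph{carries} $w$ if a cyclic shift of $w$ is a concatenation of copies of $u$ and $v$. We fix such a decomposition and read it cyclically. If both $u$ and $v$ occur in it but $vv$ does not, then $(u,uv)$ carries $w$. Likewise, if $uu$ does not occur, then $(uv,v)$ carries $w$.

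\begin{lem}\label{delete}
Let $(u,v)$ carry $w$ and let $e(u),e(v)\ge0$. Then both $u$ and $v$ occur in $w$, and
\begin{equation}\label{argxi}
\abs{\arg\xi}<105\dg\ \text{ in case (I)},\qquad\abs{\arg\xi}<97\dg\ \text{ in case (II)}.
\end{equation}
If $uu$ occurs in $w$, then
\begin{equation}\label{double}
e(u)<\Gamma\abs{\xi}\abs{a}(1+\abs{a})\qquad\text{and}\qquad\abs{\arg(\xi a)}<90\dg+\arcsin\abs{a}+\omega,
\end{equation}
where $(\Gamma,\omega)=(1.27,14.1\dg)$ in general and $(\Gamma,\omega)=(1.03,1.5\dg)$ if $\abs{b}\le0.01$. The same holds with $(u,a)$ and $(v,b)$ interchanged.
\end{lem}

\begin{proof}
Powers of $u$ or $v$ have $e\ge0$, so both words occur. Then \eqref{approx} and $e(w)<0$ give $\Re\xi>-\epsilon\abs{\xi}$, which implies \eqref{argxi}.

Suppose $k_i\ge2$, and let $w'$ be obtained by replacing $u^{k_i}$ with $u$. As $w'$ is shorter than $w$, we have $e(w')\ge0>e(w)$. We use \eqref{exact} for both words and integrate Lemma \ref{eigen}(ii) along the segment from $a^{k_i}$ to $a$. This gives
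\[0<e(w')-e(w)=-(k_i-1)e(u)+\Re\bigl(\xi a(1-a^{k_i-1})\gamma\bigr),\]
where $\gamma$ is an average of values of $\gamma_j$. Circular sectors of opening less than $180\dg$ are convex, so $\abs{\gamma}\le\Gamma$ and $\abs{\arg\gamma}\le\omega$. The real part above exceeds $e(u)\ge0$, and both inequalities in \eqref{double} follow.
\end{proof}

The next lemma starts the descent.

\begin{lem}\label{start}
Assume $e(\p),e(\m),e(\p\m)\ge0$. Name the two letters $u$ and $v$ such that $e(u)\le e(v)$. Then $vv$ does not occur in $w$, and $\abs{\arg a_u},\abs{\arg a_{\p\m}}\le120\dg$.
\end{lem}

\begin{proof}
The formulas we use are symmetric in $u$ and $v$, so we may take $(u,v)=(\p,\m)$. Suppose that $vv$ occurs. By \eqref{double} we have $0\le e(u)\le e(v)<0.14\abs{\xi}$. Applying \eqref{approx} to the word $uv$, we get
\[\Re\xi\le e(u)+e(v)+0.25\abs{\xi}<0.53\abs{\xi}.\]
Write $a/b=-\exp(2x+2iy)$ with $x,y\in\R$. By \eqref{size}, $x=e(v)-e(u)$, so $0\le\sinh x\le0.15\abs{\xi}$. By \eqref{first},
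\[\xi=\frac{(a+b)^2}{4ab}=-\sinh^2(x+iy).\]
Therefore $\Re\xi=\abs{\xi}-2\sinh^2x\cos^2y>0.99\abs{\xi}$, a contradiction.

Next put $a':=a/(1+ab)$. By \eqref{first} we have $a/b=-(1+4a')$. Since $\abs{a}\ge\abs{b}$, it follows that $\Re a'\ge-2\abs{a'}^2\ge-0.21\abs{a'}$. Hence $\abs{\arg a}<104\dg$. Finally, \eqref{child} and \eqref{first} show
\[\frac{\xi}{a_{uv}}=\frac{4\Lambda(a,b)^2}{(1+ab)^2(1+\xi)^2}.\]
The argument of this number is at most $2(0.6\dg+0.6\dg+2.4\dg)<8\dg$ in absolute value. Together with \eqref{argxi} we get $\abs{\arg a_{uv}}<113\dg$.
\end{proof}

The following lemma continues the descent. The idea is as follows. If $uu$ and $vv$ both occurred, then $\xi$ would be close to the imaginary axis, while $\xi a$ and $\xi b$ would lie roughly in the right half plane. This is incompatible with the relation $\xi\approx4ab$, which comes from the commutator.

\begin{lem}\label{step}
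Let $(u,v)\ne(\p,\m)$ be a Christoffel pair that carries $w$. Assume $e(u),e(v),e(uv)\ge0$ and $\abs{\arg a},\abs{\arg b}\le120\dg$. Then $uu$ and $vv$ do not both occur in $w$, and $\abs{\arg a_{uv}}\le120\dg$.
\end{lem}

\begin{proof}
We are in case (II), and by symmetry we may assume $\abs{a}\le0.1$ and $\abs{b}\le0.01$. We have $\arcsin0.1<5.8\dg$, $\arcsin0.01<0.6\dg$ and $\arcsin0.0052<0.3\dg$. So \eqref{child} and \eqref{markoff} give
\begin{equation}\label{phases}
\abs{\arg(\xi/a_{uv})}<13\dg,\qquad\abs{\arg(\xi/(ab))}<14\dg.
\end{equation}
With \eqref{argxi} we obtain $\abs{\arg a_{uv}}<110\dg$.

Now suppose that both $uu$ and $vv$ occur. Then \eqref{double} yields
\begin{equation}\label{both}
e(u)+e(v)<(0.114+0.013)\abs{\xi},\qquad\abs{\arg(\xi a)}<98\dg,\qquad\abs{\arg(\xi b)}<105\dg.
\end{equation}
Since $e(uv)\ge0$, inequality \eqref{approx} implies $\Re\xi\le e(u)+e(v)+0.12\abs{\xi}<0.25\abs{\xi}$. Let $\psi$, $\alpha$ and $\beta$ be the arguments of $\xi$, $a$ and $b$. After changing all three signs if necessary, we have
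\[75\dg<\psi<97\dg.\]
The sums $\psi+\alpha$ and $\psi+\beta$ lie in $(-45\dg,217\dg)$. So \eqref{both} forces $\psi+\alpha<98\dg$ and $\psi+\beta<105\dg$. By \eqref{phases}, $\alpha+\beta$ is congruent modulo $360\dg$ to a number within $14\dg$ of $\psi$. Since $\alpha+\beta\ge-240\dg>\psi+14\dg-360\dg$, we conclude $\alpha+\beta>\psi-14\dg$. Altogether,
\[3\psi-14\dg<(\psi+\alpha)+(\psi+\beta)<203\dg.\]
Thus $\psi<73\dg$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{shortest}]
Suppose that $w$ is not a cyclic shift of a Christoffel word. By minimality, $w$ is not a proper power either. So if a Christoffel pair $(u,v)$ carries $w$, then both words occur in $w$, and $u$, $v$ and $uv$ are shorter than $w$. In particular, $e(u),e(v),e(uv)\ge0$.

The pair $(\p,\m)$ carries $w$. By Lemma \ref{start}, one of the pairs $(\p,\p\m)$ and $(\p\m,\m)$ carries $w$ and satisfies the hypotheses of Lemma \ref{step}. Whenever a pair $(u,v)$ satisfies these hypotheses, that lemma shows that $(u,uv)$ or $(uv,v)$ satisfies them as well. We thus obtain pairs carrying $w$ with $\abs{uv}$ arbitrarily large. This contradicts $\abs{uv}<\abs{w}$.
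\end{proof}

\section{The Spectrum}

\subsection{Computation of $\Sigma_\sigma$}

In polar coordinates the boundary of $H_\sigma$ is given by
\[r_{\mathrm{in}}(\theta):=\frac{1-\sigma^2}{\sqrt{1+\sigma^2+2\sigma\abs{\cos2\theta}}}.\]
We also define
\[r_{\mathrm{out}}(\theta):=\sup\set{r\ge0:re^{i\theta}\in F_w\text{ for some }w\in\Wc}.\]

\begin{thm}\label{main}
Let $0<\sigma\le1/10$. Then the almost sure spectrum of $A_\sigma$ is
\[\Sigma_\sigma=\clos\Bigl(\bigcup_{w\in\Wc}F_w\Bigr)\setminus H_\sigma=\set{re^{i\theta}:r_{\mathrm{in}}(\theta)\le r\le r_{\mathrm{out}}(\theta),\ \theta\in[0,2\pi)}.\]
The function $r_{\mathrm{out}}$ is continuous and $r_{\mathrm{in}}<r_{\mathrm{out}}$. In particular, $\Sigma_\sigma$ is homeomorphic to a closed annulus and is the closure of its interior.
\end{thm}

\begin{proof}
Put $K:=\clos\bigl(\bigcup_{w\in\Wc}F_w\bigr)$. Proposition \ref{lower} shows $K\setminus H_\sigma\subseteq\Sigma_\sigma$, and Theorem \ref{hole} shows $\Sigma_\sigma\cap H_\sigma=\emptyset$. For the first equality it remains to prove $\Sigma_\sigma\subseteq K$.

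The set $F_+\cup F_-$ contains the closed disk of radius $(1-\sigma^2)/\sqrt{1+\sigma^2}>0.98$. Let $\lambda\notin K$ and choose $t>1$ such that $\lambda/t\notin K$. Then $\abs{\lambda/t}>9/10$ and $e(w,\lambda/t)>0$ for all $w\in\Wc$. By Theorem \ref{shortest}, $e(w,\lambda/t)\ge0$ for all words $w$. Now \eqref{radial} gives $e(w,\lambda)\ge\frac12\abs{w}\log t$ for all $w$, and $\lambda\notin\Sigma_\sigma$ by Lemma \ref{disks}(iii).

For the second equality consider $\chi(\lambda):=\inf_{w\in\Wc}e(w,\lambda)/\abs{w}$ for $\abs{\lambda}>9/10$. By Lemma \ref{disks}(ii), $\chi$ is locally Lipschitz continuous and strictly increasing along rays, and it tends to $\infty$ as $\abs{\lambda}\to\infty$. It is negative for $\abs{\lambda}=0.95$. Hence $\chi$ has exactly one zero on each ray. This zero is $r_{\mathrm{out}}(\theta)e^{i\theta}$, it depends continuously on $\theta$, and $K=\set{re^{i\theta}:0\le r\le r_{\mathrm{out}}(\theta)}$.

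If $\cos2\theta\ne0$, the two ellipses meet the ray in different points, so $r_{\mathrm{in}}(\theta)<r_{\mathrm{out}}(\theta)$. If $\cos2\theta=0$, the word $\p\m$ shows $r_{\mathrm{out}}(\theta)\ge\sqrt{1+\sigma^2}>r_{\mathrm{in}}(\theta)$.
\end{proof}

The restriction $\sigma\le1/10$ enters through the estimates of Section \ref{products}, and we have not optimized it. We do not know whether \eqref{formula} holds for all $\sigma\in(0,1)$.

\subsection{A Proof that Long Periods Are Needed}

For small $\sigma$ the set $\Sigma_\sigma$ is very close to the unit circle, and one might expect a few short words to suffice in Theorem \ref{main}. The opposite is true.

\begin{prop}\label{long}
Let $n\in\N$. For all sufficiently small $\sigma$ there is a point of $\Sigma_\sigma$ that lies in no set $F_w$ with $\abs{w}\le2n+2$.
\end{prop}

\begin{proof}
All error terms may depend on $n$. Let $v:=\p\m$ and $u_k:=\p v^k$ for $0\le k\le n+1$, so that each $(u_k,v)$ is a Christoffel pair. For $\kappa\in[1,3]$ we choose $\lambda$, continuously in $\kappa$, such that
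\[\lambda^2=\zeta-\sigma^2/\zeta,\qquad\zeta:=-i\exp(i\kappa\sigma).\]
The eigenvalues of $T_v$ are $\zeta$ and $-\sigma^2/\zeta$. Thus $e(v)=0$ and $b:=a_v=\sigma^2\exp(-2i\kappa\sigma)$. Put $\tau:=\sigma/\lambda^2=i\sigma\exp(-i\kappa\sigma)(1+O(\sigma^2))$. The larger eigenvalue of $T_\pm$ is $\lambda\exp(\mp\tau-\frac32\tau^2+O(\sigma^3))$, and $\log\abs{\lambda}=\frac12\sigma^2+O(\sigma^4)$. Therefore
\[e(\pm)=(2\mp\kappa)\sigma^2+O(\sigma^3),\qquad a_{u_0}=i\sigma\exp(i(2-\kappa)\sigma)(1+O(\sigma^2)).\]
Write $a_k:=a_{u_k}$ and let $\xi_k$ belong to the pair $(u_k,v)$. By induction these pairs are tame, and \eqref{markoff}, \eqref{product}, \eqref{exact} and \eqref{child} give
\begin{gather*}
\xi_k=\frac{4a_kb}{(1-a_k)^2}(1+O(\sigma^2)),\qquad a_{k+1}=a_kb\,(1+O(\sigma^3)),\\
e(u_{k+1})=e(u_k)-\Re\bigl(\xi_k(1-a_k)\bigr)+O(\sigma^2\abs{\xi_k}).
\end{gather*}
In particular, $e(u_n)=(2-\kappa)\sigma^2+O(\sigma^3)$. So we can fix $\kappa=2+O(\sigma)$ with $e(u_n)=0$. Then $a_k=i\sigma^{2k+1}\exp(-4ik\sigma)(1+O(\sigma^2))$, and we obtain
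\[e(u_k)-e(u_{k+1})=\abs{\xi_k}\bigl(m_k\sigma+O(\sigma^2)\bigr),\]
where $m_0=3$ and $m_k=4(k+1)$ for $k\ge1$. For small $\sigma$ this shows
\[e(u_0)>\ldots>e(u_n)=0>e(u_{n+1})\qquad\text{and}\qquad e(\m)>e(\p).\]
Moreover, $\xi_ka_k/\abs{\xi_ka_k}=-1+O(\sigma)$ for $0\le k\le n$.

Let $w$ be a shortest word with $e(w)<0$. By Lemma \ref{start}, the pair $(u_0,v)$ carries $w$. If $(u_k,v)$ carries $w$ for some $k\le n$, then the second inequality in \eqref{double} excludes $u_ku_k$, so $(u_{k+1},v)$ carries $w$. Hence $(u_{n+1},v)$ carries $w$. As $w$ is not a power of $v$, we get $\abs{w}\ge\abs{u_{n+1}}=2n+3$.

Thus all words of length at most $2n+2$ have $e\ge0$ at $\lambda$. For $t>1$ close to $1$, the point $t\lambda$ lies in $F_{u_{n+1}}$, and by \eqref{radial} it lies in no $F_w$ with $\abs{w}\le2n+2$. In particular, $t\lambda\notin H_\sigma$, so $t\lambda\in\Sigma_\sigma$ by Proposition \ref{lower}.
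\end{proof}

\begin{thebibliography}{99}
\bibitem{ABY} A.~Avila, J.~Bochi and J.-C.~Yoccoz: \emph{Uniformly Hyperbolic Finite-Valued $\mathrm{SL}(2,\R)$-Cocycles}, Comment.\ Math.\ Helv.\ 85 (2010), 813--884.
\bibitem{BLRS} J.~Berstel, A.~Lauve, C.~Reutenauer and F.~Saliola: \emph{Combinatorics on Words: Christoffel Words and Repetitions in Words}, CRM Monograph Series 27, Amer.\ Math.\ Soc., 2009.
\bibitem{BoMa} T.~Bousch and J.~Mairesse: \emph{Asymptotic Height Optimization for Topical IFS, Tetris Heaps, and the Finiteness Conjecture}, J.~Amer.\ Math.\ Soc.\ 15 (2002), 77--111.
\bibitem{Bo} B.H.~Bowditch: \emph{Markoff Triples and Quasifuchsian Groups}, Proc.\ London Math.\ Soc.\ 77 (1998), 697--736.
\bibitem{ChaChoLi} S.N.~Chandler-Wilde, R.~Chonchaiya and M.~Lindner: \emph{Eigenvalue Problem meets Sierpinski Triangle: Computing the Spectrum of a Non-Self-Adjoint Random Operator}, Operators and Matrices 5 (2011), 633--648.
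\bibitem{ChaDa} S.N.~Chandler-Wilde and E.B.~Davies: \emph{Spectrum of a Feinberg-Zee Random Hopping Matrix}, J.~Spectr.\ Theory 2 (2012), 147--179.
\bibitem{ChaHa} S.N.~Chandler-Wilde and R.~Hagger: \emph{On Symmetries of the Feinberg-Zee Random Hopping Matrix}, arXiv:1509.00791.
\bibitem{ChaLi} S.N.~Chandler-Wilde and M.~Lindner: \emph{Limit Operators, Collective Compactness, and the Spectral Theory of Infinite Matrices}, Mem.\ Amer.\ Math.\ Soc.\ 210 (2011), No.~989.
\bibitem{Davies} E.B.~Davies: \emph{Spectral Theory of Pseudo-Ergodic Operators}, Commun.\ Math.\ Phys.\ 216 (2001), 687--704.
\bibitem{FeZee} J.~Feinberg and A.~Zee: \emph{Non-Hermitian Localization and Delocalization}, Phys.\ Rev.~E 59 (1999), 6433--6443.
\bibitem{FiSz} M.E.~Fisher and A.M.~Szpilka: \emph{Domain-Wall Interactions.\ I}, Phys.\ Rev.~B 36 (1987), 644--666.
\bibitem{Ha} R.~Hagger: \emph{On the Spectrum and Numerical Range of Tridiagonal Random Operators}, J.~Spectr.\ Theory 6 (2016), 215--266.
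\bibitem{HaNe} N.~Hatano and D.R.~Nelson: \emph{Localization Transitions in Non-Hermitian Quantum Mechanics}, Phys.\ Rev.\ Lett.\ 77 (1996), 570--573.
\bibitem{HoOrZee} D.E.~Holz, H.~Orland and A.~Zee: \emph{On the Remarkable Spectrum of a Non-Hermitian Random Matrix Model}, J.~Phys.~A 36 (2003), 3385--3400.
\bibitem{McRi} G.~McShane and I.~Rivin: \emph{A Norm on Homology of Surfaces and Counting Simple Geodesics}, Internat.\ Math.\ Res.\ Notices (1995), No.~2, 61--69.
\bibitem{TCE} L.N.~Trefethen, M.~Contedini and M.~Embree: \emph{Spectra, Pseudospectra, and Localization for Random Bidiagonal Matrices}, Comm.\ Pure Appl.\ Math.\ 54 (2001), 595--623.
\bibitem{Wi} H.~Wielandt: \emph{On Eigenvalues of Sums of Normal Matrices}, Pacific J.\ Math.\ 5 (1955), 633--638.
\end{thebibliography}

\end{document}
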